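\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EL}{\mathbb{E}[\length(\pi)]}
\newcommand{\RE}{\textsc{Random-Edge}}
\newcommand{\RF}{\textsc{Random-Facet}}

\title{Short Proofs of Two Bounds for the Random-Edge Simplex Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"artner and Kaibel showed that the \RE\ simplex algorithm visits, in
expectation, at most $13n/\sqrt d$ of the $n$ vertices of a simple
$d$-polytope, and at most $C_t2^d/d^t$ vertices of a $d$-cube, for every
fixed~$t$. We give short elementary proofs of both theorems, for arbitrary
abstract objective functions. In the first proof, a double count replaces
the $g$-theorem, and the constant drops from $13$ to~$3$. The second proof
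rests on the observation that a walk ending at a given vertex of the cube
makes at least half of its steps towards that vertex. As a by-product, we
lower the bound of about $1.80^d$ of Hansen, Paterson and Zwick for cubes to
$O(d^2\,3^{d/2})=O(1.74^d)$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{simplex method} \cite{Dan} solves a linear program by walking along
improving edges of the feasible region, and a \emph{pivot rule} tells it
which edge to take. The rule \RE\ takes a uniformly random one. As is
customary, we study it on simple polytopes, and we allow \emph{abstract
objective functions}, which include all generic linear ones.

For the related rule \RF, subexponential upper bounds have long been known
\cite{Kal92,MSW}; see \cite{HZ26} for a recent improved variant on cubes. For
\RE, there are superpolynomial lower bounds, both on abstract cubes
\cite{MS,HZ16} and on linear programs \cite{FHZ}, but the upper bounds are far
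from these. The first nontrivial ones are the two theorems of G\"artner and
Kaibel \cite{GK}. They bound the expected number of visited vertices by
$13n/\sqrt d$ on simple $d$-polytopes with $n$ vertices, and by $C_t2^d/d^t$
on $d$-cubes. The only proof of the first theorem that we know of is the
original one. It uses linear programming duality, the Dehn--Sommerville
equations, and the unimodality of the $h$-vector, which is a deep part of the
$g$-theorem. The original proof of the second theorem takes six lemmas, and its
core is an inductive estimate for the size of iterated neighborhoods. Hansen,
Paterson and Zwick \cite{HPZ} later improved the bound for cubes to about
$1.80^d$, which is the best one we are aware of.

In this paper, we prove both theorems from scratch. For general polytopes, we
combine two inequalities. One says that the algorithm cannot descend by more than
$n$ positions in the order of the vertices. The other comes from the fact that
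a $j$-dimensional face has at least $j+1$ vertices but only one sink. None of
the three tools named above is needed.

For cubes, we do not show that many vertices \emph{can} be reached in a few
steps, as is done in \cite{GK}. We show that no single vertex is \emph{likely}
to be reached, and this takes one union bound. There is no induction, no
subdivision of the path, and no entropy estimate. A last subsection, which is
not needed for either theorem, replaces the union bound by a coupling and
improves on the bound of \cite{HPZ}.

Several ideas are borrowed. Measuring progress by the vertices left behind,
setting aside the vertices of small outdegree, and looking several steps ahead
on cubes all come from \cite{GK}. Counting faces by their sinks is classical;
we use it as Kalai does in \cite{Kal88}. As far as we recall, \cite{HPZ} also
derives progress in rank from probability estimates for short walks through
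vertices of large outdegree. We have not been able to compare our argument with
the text of that paper, and we claim no priority for this scheme.

\section{A Short Proof for General Polytopes}
\label{sec:general}

Let $P$ be a simple polytope of dimension $d\ge1$ with vertex set $V$, and let
$n=|V|$. An abstract objective function orients the graph of $P$ so that there
is no directed cycle and every nonempty face has exactly one sink. We fix such
an \emph{acyclic unique sink orientation} and write $\delta(v)$ for the
outdegree of~$v$. By acyclicity, there is a bijection $r:V\to\{1,\dots,n\}$, the
\emph{rank}, that decreases along every arc.

Simplicity enters through one standard fact (see \cite{Zie}): for $0\le j\le d$,
assigning to a face its edges at a vertex $v$ is a bijection from the $j$-faces
containing $v$ to the $j$-subsets of the $d$ edges at~$v$. The vertex $v$ is the
sink of such a face if and only if the subset contains no outgoing edge.

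Let $\pi$ be the path that \RE\ follows from an arbitrary fixed vertex to the
sink of $P$, leaving each vertex along a uniformly random outgoing arc. Let
$\length(\pi)$ be its number of vertices, and let $p_v$ be the probability that
it visits~$v$. No vertex is visited twice, so
\[
  \EL\ =\ \sum_{v\in V}p_v\ .
\]

The arcs leaving $v$ lower the rank by $\delta(v)$ distinct positive integers.
A step from $v$ therefore lowers it by at least $\delta(v)/2$ in expectation.
The total decrease along $\pi$ is less than $n$, and hence
\begin{equation}\label{eq:rank}
  \sum_{v\in V}p_v\,\delta(v)\ \le\ 2n\ .
\end{equation}

Now let $j:=\lfloor\sqrt d\rfloor$. Among the $\binom dj$ faces of dimension $j$
that contain $v$, let $q_v$ be the fraction whose sink is~$v$. If $P$ has $f_j$
faces of dimension $j$, then $\binom dj\sum_vq_v=f_j$, because each of them has
one sink. Moreover, $(j+1)f_j\le\binom djn$, because each of them has at least
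$j+1$ vertices. Thus
\begin{equation}\label{eq:faces}
  \sum_{v\in V}q_v\ \le\ \frac n{j+1}\ .
\end{equation}

A uniformly random $j$-subset of the edges at $v$ contains any given outgoing
edge with probability $j/d$. The union bound gives $1-q_v\le\frac jd\delta(v)$,
and since $p_v\le1$, we get
\[
  p_v\ =\ p_vq_v+p_v(1-q_v)\ \le\ q_v+\frac jd\,p_v\,\delta(v)\ .
\]
Summing over $v$ and inserting (\ref{eq:rank}) and (\ref{eq:faces}), we arrive at
\[
  \EL\ \le\ \frac n{j+1}+\frac{2jn}d\ \le\ \frac{3n}{\sqrt d}\ .
\]
This is the first theorem of \cite{GK}, with a smaller constant.

\begin{theorem}\label{thm:general}
  On a simple $d$-polytope with $n$ vertices, for every abstract objective
  function and every start vertex, \RE\ visits at most
  \[
    3\cdot\frac n{\sqrt d}
  \]
  vertices in expectation.
\end{theorem}

\section{A Short Proof for Cubes}
\label{sec:cubes}

Behind (\ref{eq:rank}) is the fact that only few vertices have a rank just below
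that of~$v$. If each of them is an unlikely destination, the rank will probably
drop by a lot. We first state this for several consecutive steps on any simple
polytope, and then apply it to cubes.

\subsection{The General Estimate}

We keep the notation of Section~\ref{sec:general}. Given a real number $k>0$,
call a vertex $v$ \emph{low} if $\delta(v)<k$ and \emph{high} otherwise. Let $L$
be the set of low vertices; it contains the sink of~$P$. For an integer
$\ell\ge1$, let $Q_\ell(v,w)$ be the probability that \RE, started at $v$,
begins with $\ell$ steps that all start at high vertices, the last of them
ending at~$w$.

\begin{lemma}\label{lem:general}
  If $\varepsilon>0$ and $Q_\ell(v,w)\le\varepsilon$ for all $v,w\in V$, then
  \[
    \EL\ \le\ 2\ell\,\big(|L|+2\varepsilon n\big)\ .
  \]
\end{lemma}

\begin{proof}
  Assign each vertex $v$ of $\pi$ to the first of the following cases that
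  applies.
  \begin{itemize}
  \item[(a)] \emph{Either $v$ or one of the next $\ell-1$ vertices of $\pi$ is
    low.} This happens at most $\ell|L|$ times. Since the sink is low, it
    covers every $v$ after which fewer than $\ell$ steps remain.
  \item[(b)] \emph{The next $\ell$ steps lower the rank by more than
    $1/(2\varepsilon)$.} Each step of $\pi$ belongs to at most $\ell$ such
    stretches, so these decreases add up to at most $\ell n$. Hence this
    happens at most $2\varepsilon\ell n$ times.
  \item[(c)] \emph{The next $\ell$ steps start at high vertices and lead to a
    vertex $w$ with $0<r(v)-r(w)\le1/(2\varepsilon)$.} For each $v$, there are
    at most $1/(2\varepsilon)$ such vertices~$w$. Given that $v$ is visited, the
    rest of $\pi$ is a run of \RE\ from $v$, so this case has conditional
    probability at most $1/2$. In expectation, it happens at most
    $\frac12\sum_vp_v$ times.
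  \end{itemize}
  Altogether, $\EL\le\ell|L|+2\varepsilon\ell n+\frac12\EL$.
\end{proof}

\subsection{Application to Cubes}

From now on, $P$ is a combinatorial $d$-cube. We identify $V$ with $\{0,1\}^d$
and write $\dist$ for the Hamming distance. The cube has $3^d$ nonempty faces,
each with one sink, and $v$ is the sink of $2^{d-\delta(v)}$ of them. Therefore
\begin{equation}\label{eq:low}
  |L|\ \le\ \frac{3^d}{2^{d-k}}\ .
\end{equation}

\begin{lemma}\label{lem:toward}
  For every integer $t\ge1$ and all $v,w\in V$, we have
  $Q_{2t}(v,w)\le(8t/k)^t$.
\end{lemma}

\begin{proof}
  Call a step \emph{lucky} if it starts at a high vertex $u$ with
  $\dist(u,w)\le2t$ and moves closer to~$w$. Such a vertex has at least $k$
  outgoing edges, and at most $2t$ of its edges lead closer to~$w$. So whatever
  happened before, a step is lucky with probability at most $2t/k$.

  Consider a walk that contributes to $Q_{2t}(v,w)$. It reaches $w$ in $2t$
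  steps, so it is within distance $2t$ of $w$ throughout. Each step changes this
  distance by $\pm1$, and the final distance is $0$, so at least $t$ of the
  steps decrease it. These steps are lucky. A union bound over the positions of
  $t$ lucky steps gives
  \[
    Q_{2t}(v,w)\ \le\ \binom{2t}t\Big(\frac{2t}k\Big)^t
    \ \le\ \Big(\frac{8t}k\Big)^t\ .\qedhere
  \]
\end{proof}

The second theorem of \cite{GK} follows, with an explicit constant.

\begin{theorem}\label{thm:cube}
  Let $t\ge1$ be an integer and $C_t:=12t(24t)^t$. On a $d$-cube, for every
  abstract objective function and every start vertex, \RE\ visits at most
  \[
    C_t\cdot\frac{2^d}{d^t}
  \]
  vertices in expectation.
\end{theorem}

\begin{proof}
  Take $k=d/3$. By Lemma~\ref{lem:toward}, we may apply
  Lemma~\ref{lem:general} with $\ell=2t$ and $\varepsilon=(24t/d)^t$. From
  (\ref{eq:low}), $3/2^{2/3}<1.9$, and $e^x\ge(x/t)^t$ for $x\ge0$, we get
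  \[
    |L|\ \le\ 1.9^d\ \le\ e^{-d/20}\,2^d\ \le\ \varepsilon\,2^d\ .
  \]
  Hence $\EL\le4t\cdot3\varepsilon\,2^d=C_t2^d/d^t$.
\end{proof}

\subsection{A Sharper Bound}

Theorem~\ref{thm:cube} holds for all $t$ and $d$, so the choice
$t=\lfloor d/48\rfloor$ already saves an exponential factor. We can save more by
comparing \RE\ with the ordinary random walk on a $k$-cube. The calculation for
that walk below is the classical one for the Ehrenfest urn (see \cite{Kac}).

\begin{lemma}\label{lem:coupling}
  If $k\ge2$ is an integer and $\ell=k^2$, then $Q_\ell(v,w)\le3\cdot2^{-k}$ for
  all $v,w\in V$.
\end{lemma}

\begin{proof}
  Let $D_i$ be the distance to $w$ after $i$ steps of \RE\ from~$v$. Let $Y_i$
  be the walk on $\{0,1\}^k$ that flips a uniformly random coordinate in each
  step, and let $Z_i$ be the number of ones in $Y_i$. Choose $Y_0$ such that
  $Z_0\in\{0,1\}$ has the parity of $D_0$; then $Z_0\le D_0$.

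  Both $D_i$ and $Z_i$ move by $\pm1$. The probability of a decrease is $Z_i/k$
  for $Z_i$, and at a high vertex it is at most $D_i/k$ for $D_i$. We can thus
  couple the walks so that, whenever $D_i=Z_i$ at a high vertex, $D_i$ decreases
  only if $Z_i$ does. When $D_i>Z_i$, parity gives $D_i\ge Z_i+2$. So the
  inequality $Z_i\le D_i$ survives every step from a high vertex, and
  $Q_\ell(v,w)\le\mathbb P[Y_\ell=0]$.

  For $S\subseteq\{1,\dots,k\}$, let $\chi_S(y):=\prod_{s\in S}(-1)^{y_s}$. Each
  step multiplies the expectation of $\chi_S(Y_i)$ by $1-2|S|/k$, and the
  average of all $\chi_S$ is the indicator function of~$0$. Treating $|S|=0$ and
  $|S|=k$ separately, we obtain
  \[
    \mathbb P[Y_\ell=0]\ \le\ 2^{-k}\sum_S\Big|1-\frac{2|S|}k\Big|^\ell
    \ \le\ 2^{1-k}+\Big(1-\frac2k\Big)^{k^2}\ \le\ 2^{1-k}+e^{-2k}\ ,
  \]
  which is at most $3\cdot2^{-k}$.
\end{proof}

\begin{theorem}\label{thm:sharp}
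  On a $d$-cube, for every abstract objective function and every start vertex,
  \RE\ visits $O(d^2\,3^{d/2})$ vertices in expectation.
\end{theorem}

\begin{proof}
  Let $k$ be the integer with $2(2/\sqrt3)^d\le2^k<4(2/\sqrt3)^d$. Then
  $2\le k\le d+1$. Lemmas~\ref{lem:general} and~\ref{lem:coupling}, together
  with (\ref{eq:low}), give
  \[
    \EL\ \le\ 2k^2\Big(\frac{3^d}{2^{d-k}}+6\cdot2^{d-k}\Big)
    \ \le\ 14k^2\,3^{d/2}\ .\qedhere
  \]
\end{proof}

\section{Conclusion}

In these proofs, the two properties of the orientation have separate tasks.
Unique sinks make small outdegrees rare, and acyclicity turns the randomness
available at large outdegrees into progress. On cubes, a wide gap remains
between Theorem~\ref{thm:sharp} and the lower bound
$2^{\Omega(\sqrt{d\log d})}$ of \cite{HZ16}. Lemma~\ref{lem:general} charges the
algorithm for every low vertex, visited or not. A natural next question is
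whether \RE\ must miss most of these as well.

\end{document}
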